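\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\le{\leqslant}\def\ge{\geqslant}\def\eps{\varepsilon}
\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\R{\mathbb R}\def\T{\mathbb T}
\def\grM{\mathfrak M}\def\grN{\mathfrak N}\def\grm{\mathfrak m}
\def\ba{\mathbf a}\def\bc{\mathbf c}\def\bh{\mathbf h}\def\bv{\mathbf v}
\def\bw{\mathbf w}\def\bx{\mathbf x}\def\by{\mathbf y}\def\bz{\mathbf z}
\def\bG{\mathbf G}
\def\balp{\boldsymbol\alpha}\def\bgam{\boldsymbol\gamma}
\def\bfeta{\boldsymbol\eta}\def\bzet{\boldsymbol\zeta}
\def\bome{\boldsymbol\omega}
\def\dd{\,\mathrm d}
\DeclareMathOperator{\meas}{meas}

\begin{document}
\title[Diagonal forms on complete intersections]{Diagonal forms on complete intersections:\\ a linear bound for the Hasse principle}
\author{Claude}
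\date{Autonomous unpublished manuscript}

\begin{abstract}
We intersect a diagonal hypersurface of degree $k$ with an arbitrary non-singular complete intersection of fixed multidegree. We show that the smooth Hasse principle and weak approximation hold once the number of variables exceeds a constant multiple of $k$. Earlier bounds were quadratic in $k$, and Lang's conjecture predicts that linear growth is best possible. Block-diagonal forms are covered as well. The proof rests on a minor arc estimate for smooth Weyl sums that is uniform under twisting by all polynomial phases of bounded degree in many variables.
\end{abstract}
\maketitle

\section{Introduction}
The number of variables that the circle method needs for an equation of degree $k$ depends heavily on the shape of the equation. If a form is merely known to be non-singular, then Birch's theorem \cite{Bir} asks for more than $(k-1)2^k$ variables. For sums of $k$-th powers, Vinogradov \cite{Vin} brought the cost down to $O(k\log k)$. This order of magnitude outlasted the development of the smooth number methods \cite{V89,W92,BW}, until Chow and Dietmann \cite{CD} recently showed that $O(k)$ summands suffice in Waring's problem. Good numerical constants have followed \cite{Dav,W26}. The linear bounds depend on a generating function that splits into one-dimensional sums. This feature is lost when the variables are tied together by a further equation of general shape, even a quadratic one. Our aim is to show that a linear bound holds nonetheless.

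To describe the problem, let $k>d\ge2$, and let $G_1,\dots,G_R\in\Z[x_1,\dots,x_n]$ be forms whose degrees satisfy $2\le d_j\le d$. We assume that they form a \emph{non-singular system}, so that their Jacobian matrix has rank $R$ at every non-zero complex common zero. Let $F\in\Z[x_1,\dots,x_n]$ be a non-singular form of degree $k$. We say that $F$ has \emph{blocks of size at most $b$} if it is a sum of forms in disjoint sets of at most $b$ variables. Thus $b=1$ means that $F$ is diagonal. The equations
\begin{equation}\label{1.1}
F(\bx)=G_1(\bx)=\dots=G_R(\bx)=0
\end{equation}
have total degree $\Delta=k+d_1+\dots+d_R$, and define a variety $X\subset\mathbb P^{n-1}$. We write $X^*$ for the part of $X$ on which the Jacobian matrix of \eqref{1.1} has rank $R+1$.

The general theory of Browning and Heath-Brown \cite{BHB} applies to \eqref{1.1}, but takes no account of the shape of $F$. When $R=1$ it requires that
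\[
n>(d+2)(k-1)2^{k-1}+d2^{d-1}.
\]
Brandes and Parsell \cite{BP} showed how to exploit the block structure. For fixed $b$, $d$ and $R$ their condition on $n$ is quadratic in $k$, and for $b=R=1$ it is of order $d2^dk^2$. Theorin Johansson \cite{TJ1,TJ2} has since taken up the case $k=d+1$ and the block-diagonal case, and Yeon \cite{Yeo} has studied pairs of forms of different degrees. As far as we know, the Hasse principle has not been established with $o(k^2)$ variables even for one diagonal form and one general quadric.

\begin{theorem}\label{thm1.1}
There is a number $C=C(b,d,R)$ with the following property. Let $F,G_1,\dots,G_R$ be as above, suppose that $F$ has blocks of size at most $b$, and let $n\ge Ck$. Then $X^*(\Q)$ is dense in $\prod_vX^*(\Q_v)$, the product being over all places of $\Q$. If this product is non-empty and $F$ is diagonal, then \eqref{1.1} has $\gg P^{n-\Delta-\eps}$ integral solutions in $[-P,P]^n$ for all large $P$.
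\end{theorem}

Thus $X^*$ satisfies the Hasse principle and weak approximation. If $X$ is smooth of positive dimension and $n<\Delta$, then $X$ is of general type, and Lang's conjecture \cite{Lan} predicts that its rational points are not Zariski dense. The order of growth in $k$ therefore cannot be reduced unless that conjecture fails. We have not tried to make $C$ small. When $b=R=1$ and $k$ is large in terms of $d$, our argument works for $n\ge10^7d^22^dk$. Unlike \cite{BHB,BP}, we do not obtain an asymptotic formula for the number of all solutions. Even for a single diagonal equation, such a formula is known only in about $k^2$ variables.

The main step is an estimate in which the forms of lower degree play no special role. Let $P$ be large, and put
\[
L=k^3,\qquad Y=P^{1/L}.
\]
Let $\mathscr P_1,\dots,\mathscr P_L$ be any disjoint sets of primes in $(Y/2,Y]$. For $0\le l\le L$, let $\mathscr A_l$ be the set of products $p_1\cdots p_l$ with $p_i\in\mathscr P_i$, and write $\mathscr A=\mathscr A_L$. Given non-zero integers $a_1,\dots,a_s$, we define
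\[
S^*(\alpha)=\sup_g\Bigl|\sum_{\bv\in\mathscr A^s}e\bigl(\alpha(a_1v_1^k+\dots+a_sv_s^k)+g(\bv)\bigr)\Bigr|,
\]
where $g$ runs over all real polynomials in $s$ variables of degree at most $d$. Let $\grM(Q)$ be the set of $\alpha\in\T=\R/\Z$ with $\|q\alpha\|\le QP^{-k}$ for some natural number $q\le Q$. Put $\grM=\grM(P^{1/4})$ and $\grm=\T\setminus\grM$.

\begin{theorem}\label{thm1.2}
Let $k$ be sufficiently large in terms of $d$. Suppose that $A\ge1$ and $s\ge10^6Ad2^dk$. Then
\[
\int_\grm S^*(\alpha)\dd\alpha\ll P^{s-k-A}.
\]
\end{theorem}

Two mechanisms are in conflict here. The polynomial $g$ can be removed by differencing $d+1$ times, as in \cite{BP}, and this leaves a product of Gowers norms. The savings for smooth Weyl sums come from extracting factors of the variable. But after differencing, the $2^{d+1}$ copies of a variable usually have no common factor to extract. We therefore factorise first and difference last. A stopping rule decides, for each variable separately, how many primes are taken out before the differencing begins. This produces a one-dimensional majorant that can be large only if a Gowers norm is large at every stage of a factorisation.

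The majorant is constructed in Section 2. In Sections 3 and 4 we estimate its large values by the factors and fibres scheme of Chow and Dietmann \cite{CD}. From their work we take the Hal\'asz--Montgomery argument on the fibres of multiplication by a $k$-th power, the reduction of degree modulo high powers, and the use of steps of varying length. The fibre estimate has to be established here for Gowers norms. Moreover, their inclusion--exclusion treatment of common factors is not available for our majorant, and we compare two branches of the factorisation instead. Section 5 treats the major arcs along the lines of \cite{Bir,BHB}, and Theorem \ref{thm1.1} is deduced in Section 6.

We write $e(z)=\mathrm e^{2\pi\mathrm iz}$, and $\|\theta\|$ is the distance from $\theta$ to the nearest integer. The letter $p$ denotes a prime. Statements involving $\eps$ hold for each $\eps>0$. Implicit constants may depend on $\eps$, $d$, $k$, $s$, the coefficients of the forms, and other data declared to be fixed, but not on $P$ or the sets $\mathscr P_l$. We always suppose that $P$ is large in terms of these data. In Sections 2 to 5 we also suppose that $k$ is large in terms of $d$.

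\section{A majorant for twisted sums}
Put $D=2^{d+1}$. When $f:\Z\to\mathbb C$ vanishes outside a set of at most $V$ consecutive integers, its Gowers norm is defined by
\begin{equation}\label{2.1}
\|f\|_V^D=V^{-d-2}\sum_{x\in\Z}\ \sum_{\bh\in\Z^{d+1}}\ \prod_{\bome\in\{0,1\}^{d+1}}\mathcal C^{|\bome|}f(x+\bome\cdot\bh).
\end{equation}
Here $\mathcal C$ is complex conjugation and $|\bome|=\omega_1+\dots+\omega_{d+1}$. This norm obeys the triangle inequality \cite[Lemma 3.9]{Gow}, and $\|f\|_V\le\sup|f|$. Our first lemma is the differencing step of \cite{BP}. In this form it is the principle behind the XOR lemma of Viola and Wigderson \cite{VW}.

\begin{lemma}\label{lem2.1}
Let $g$ be a real polynomial of degree at most $d$, and let $f_i$ vanish outside a set of at most $V_i$ consecutive integers. Then
\[
\sum_{\bx\in\Z^s}f_1(x_1)\cdots f_s(x_s)e(g(\bx))\ll\prod_{i=1}^sV_i\|f_i\|_{V_i},
\]
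with an implicit constant depending only on $d$ and $s$.
\end{lemma}

\begin{proof}
Write $\phi(\bx)$ for the summand and $V=V_1\cdots V_s$. By $d+1$ Weyl differencing steps,
\[
\Bigl|\sum_\bx\phi(\bx)\Bigr|^D\ll V^{D-d-2}\sum_{\bx,\bh_1,\dots,\bh_{d+1}}\prod_{\bome}\mathcal C^{|\bome|}\phi(\bx+\omega_1\bh_1+\dots+\omega_{d+1}\bh_{d+1}).
\]
The polynomial $g$ cancels on the right, and the remaining sum is the product of the numbers $V_i^{d+2}\|f_i\|_{V_i}^D$.
\end{proof}

For $0\le l\le L$ and $\beta\in\T$, let $u_l(\beta)$ be the norm \eqref{2.1}, with $V=Y^l$, of the function that equals $e(\beta v^k)$ for $v\in\mathscr A_l$ and vanishes elsewhere. Put $\Phi_0=u_0=1$, and for $l\ge1$ define
\begin{equation}\label{2.2}
\Phi_l(\beta)=\min\Bigl\{u_l(\beta),\ Y^{-1}\sum_{p\in\mathscr P_l}\Phi_{l-1}(\beta p^k)\Bigr\}.
\end{equation}

\begin{lemma}\label{lem2.2}
One has $S^*(\alpha)\ll P^s\Phi_L(a_1\alpha)\cdots\Phi_L(a_s\alpha)$.
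\end{lemma}

\begin{proof}
Let $C_0$ be the constant in Lemma \ref{lem2.1}. We show that for all $0\le l_i\le L$, all $\beta_i$, and all $g$ of degree at most $d$,
\[
\Bigl|\sum_{v_1\in\mathscr A_{l_1}}\dots\sum_{v_s\in\mathscr A_{l_s}}e\bigl(\beta_1v_1^k+\dots+\beta_sv_s^k+g(\bv)\bigr)\Bigr|\le C_0\prod_{i=1}^sY^{l_i}\Phi_{l_i}(\beta_i).
\]
We use induction on $l_1+\dots+l_s$. If $\Phi_{l_i}(\beta_i)=u_{l_i}(\beta_i)$ for every $i$, then the claim is Lemma \ref{lem2.1}. Otherwise there is an $i$ for which $l_i\ge1$ and $\Phi_{l_i}(\beta_i)$ is given by the second entry in \eqref{2.2}. Write $v_i=pv_i'$ with $p\in\mathscr P_{l_i}$ and $v_i'\in\mathscr A_{l_i-1}$. For fixed $p$, this replaces $\beta_i$ by $\beta_ip^k$, and $g$ by another polynomial of degree at most $d$. Apply the induction hypothesis and sum over $p$.
\end{proof}

Besides the bounds $0\le\Phi_l\le u_l\le1$, we need two properties of the majorant. Given $l<l'$, put $M=Y^{l'-l}$, and let $\mathscr M$ be the set of products $p_{l+1}\cdots p_{l'}$ with $p_i\in\mathscr P_i$. The elements of $\mathscr M$ are squarefree, lie in $(2^{-L}M,M]$, and are coprime to all elements of $\mathscr A_l$. Iterating \eqref{2.2} gives
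\begin{equation}\label{2.3}
\Phi_{l'}(\beta)\le M^{-1}\sum_{m\in\mathscr M}\Phi_l(\beta m^k).
\end{equation}
Secondly, we have
\begin{equation}\label{2.4}
|\Phi_l(\beta)-\Phi_l(\beta')|\le2\pi Y^{lk}\|\beta-\beta'\|.
\end{equation}
Indeed, the same bound holds for $u_l$ by the triangle inequality, and \eqref{2.4} follows from \eqref{2.2} by induction.

\section{Differences modulo high powers}
Our goal in this section is to show that $u_l$ is large at only a few points of any fibre of the map $\beta\mapsto w^k\beta$, for suitable $w$. Write $x^*=x+h_1+\dots+h_{d+1}$ and
\[
\Psi_j(x,\bh)=\sum_{\bome\in\{0,1\}^{d+1}}(-1)^{|\bome|}(x+\bome\cdot\bh)^{k-j},
\]
so that
\begin{equation}\label{3.1}
\Psi_0(x+t,\bh)=\sum_{j=0}^k\binom kj\Psi_j(x,\bh)t^j.
\end{equation}
We begin with a $p$-adic sublevel set estimate, of a kind familiar over the real numbers \cite{CCW}. It is essential that the exponent does not depend on $k$.

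\begin{lemma}\label{lem3.1}
Let $p>k$, $\nu\ge1$ and $0\le j\le k-d-1$. The set of $(x,\bh)\in\Z_p^{d+2}$ with $p\nmid x^*$ and $p^\nu\mid\Psi_j(x,\bh)$ has Haar measure at most $(d+1)kp^{-\nu/(d+1)}$.
\end{lemma}

\begin{proof}
Put $\psi_0=\Psi_j$ and $\psi_i=\partial\psi_{i-1}/\partial h_i$ for $1\le i\le d+1$. Then
\[
\psi_{d+1}=\pm(k-j)(k-j-1)\cdots(k-j-d)(x^*)^{k-j-d-1},
\]
which is a unit on the set in question. None of the $\psi_i$ is the zero polynomial, so we may discard the null set on which one of them vanishes. At each remaining point, there is an $i$ with $|\psi_i/\psi_{i-1}|_p\ge p^{\nu/(d+1)}$. Fix $i$ and all variables other than $h_i$. Then $\psi_i/\psi_{i-1}=\sum_\xi(h_i-\xi)^{-1}$, where $\xi$ runs with multiplicity over the at most $k$ roots of $\psi_{i-1}$ in $\overline\Q_p$. Hence $|h_i-\xi|_p\le p^{-\nu/(d+1)}$ for one of these roots, and this confines $h_i$ to a set of measure at most $kp^{-\nu/(d+1)}$.
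\end{proof}

For the rest of this section, let $1\le l\le L$ and $V=Y^l$. Let $w$ be a product of at most $L$ distinct primes exceeding $k$, and let $J$ be a real number with
\begin{equation}\label{3.2}
1\le J\le k^{1/3}\qquad\text{and}\qquad w^k\le V^J.
\end{equation}
Let $\mathscr C$ be the set of integral $(x,\bh)$ with $1\le x\le V$, $|h_i|\le V$ and $(x^*,w)=1$. Put
\[
\Gamma(\theta)=V^{-d-2}\sum_{(x,\bh)\in\mathscr C}e(\theta\Psi_0(x,\bh)),\qquad \sigma=\frac1{300d}.
\]

\begin{lemma}\label{lem3.2}
If $q\mid w^k$ and $(a,q)=1$, then $\Gamma(a/q)\ll q^{-\sigma}+V^{-\sigma/J^2}$.
\end{lemma}

\begin{proof}
Since $k$ is large, \eqref{3.2} gives $w\le w^{4J}\le V^{1/42}$.

Suppose first that $q\le V^{1/2}$. The summand and the coprimality condition have period $qw\le V^{2/3}$ in each variable. By the Chinese remainder theorem,
\[
\Gamma(a/q)\ll V^{-1/3}+\prod_{p^\nu\|q}|I_p|,\qquad I_p=\int_{p\nmid x^*}e\bigl(a_p\Psi_0(x,\bh)/p^\nu\bigr)\dd x\dd\bh,
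\]
where the integral is over $\Z_p^{d+2}$ and $p\nmid a_p$. If $\nu\ge2$, replace $x$ by $x+p^{\lceil\nu/2\rceil}t$ and average over $t\in\Z_p$. By \eqref{3.1}, only points with $p^{\lfloor\nu/2\rfloor}\mid\Psi_1$ survive, and Lemma \ref{lem3.1} gives $I_p\ll p^{-\nu/(3d+3)}$. If $\nu=1$ and $p\nmid h_1\cdots h_{d+1}$, then $\Psi_0$ has degree $k-d-1$ in $x$ modulo $p$. Weil's bound \cite{Wei} for the sum over $x$ therefore gives $I_p\ll p^{-1/2}$. As $q$ has at most $L$ prime factors, the lemma follows in this case.

Now suppose that $q>V^{1/2}$. We reduce the degree as in \cite[Lemma 3.1]{CD}. Define the integer $j$ by $V^{j/4}<q\le V^{(j+1)/4}$, so that $2\le j<4J$ and $V^{1/6}\le q^{1/(j+1)}\le V^{1/4}$. Let $r$ be the least positive multiple of $w$ with $q\mid r^{j+1}$, and put $q_1=q/(q,r^j)$. Then $q_1\mid r$, and
\[
r\le wq^{1/(j+1)}\le V^{1/3},\qquad q_1\ge qr^{-j}\ge q^{1/(j+1)}w^{-j}\ge V^{1/7}.
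\]
The number $q_1$ has $O(1)$ divisors. Hence, by Lemma \ref{lem3.1} and the Chinese remainder theorem, the points of $\mathscr C$ with $(q_1,\Psi_j(x,\bh))>q_1^{1/2}$ contribute $O(q_1^{-1/(2d+2)})=O(V^{-\sigma})$ to $\Gamma(a/q)$.

For each $\bh$, the remaining $x$ fall into progressions $x=x_0+rt$, in which $t$ runs over $N\asymp V/r$ consecutive integers. By \eqref{3.1}, the phase is congruent modulo $1$ to a polynomial in $t$ of degree $j$. Its leading coefficient is $a\binom kjr^j\Psi_j(x_0,\bh)/q$. In lowest terms this has denominator $q_2=q_1/(q_1,\Psi_j(x_0,\bh))$, and $V^{1/14}\le q_2\le V^{1/3}$. An exponential sum of this kind is
\[
\ll N^{1+\eps}\bigl(q_2^{-1}+N^{-1}+q_2N^{-j}\bigr)^{1/(j(j-1))}.
\]
This is Weyl's inequality when $j=2$, and for $j\ge3$ it is \cite[Theorem 5]{Bou}, a consequence of the optimal form of Vinogradov's mean value theorem \cite{BDG,W19}. Since $N\gg V^{2/3}$, the bound is $O(N^{1+\eps}V^{-1/(224J^2)})$. Summing over the progressions completes the proof.
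\end{proof}

We now apply the method of Hal\'asz and Montgomery (see \cite[Chapter 8]{Mon} and \cite[Proposition 3.2]{CD}). Put
\[
B=4D/\sigma=2400\,d2^d.
\]

\begin{lemma}\label{lem3.3}
Suppose in addition that $w$ is coprime to all elements of $\mathscr A_l$, that $K\ge1$, and that $K^{BJ^2}\le V$. Then for each $\beta$, the number of residue classes $t$ modulo $w^k$ with $u_l(\beta+tw^{-k})\ge1/K$ is $O(K^B)$.
\end{lemma}

\begin{proof}
Let $\mathscr T$ be the set of these classes, and let $N$ be its cardinality. If all the numbers $x+\bome\cdot\bh$ lie in $\mathscr A_l$, then $(x,\bh)\in\mathscr C$. Summing \eqref{2.1} over $\mathscr T$ therefore gives
\[
NK^{-D}\le V^{-d-2}\sum_{(x,\bh)\in\mathscr C}\Bigl|\sum_{t\in\mathscr T}e(tw^{-k}\Psi_0(x,\bh))\Bigr|.
\]
By Cauchy's inequality,
\[
N^2K^{-2D}\ll\sum_{t,t'\in\mathscr T}|\Gamma((t-t')w^{-k})|.
\]
Let $Q\ge1$. As $w^k$ has $O(1)$ divisors, for each $t$ there are $O(Q)$ classes $t'$ such that $(t-t')w^{-k}$ has denominator at most $Q$ in lowest terms. Lemma \ref{lem3.2} now yields
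\[
N^2K^{-2D}\ll NQ+N^2Q^{-\sigma}+N^2V^{-\sigma/J^2}.
\]
By hypothesis $K^{2D}\le V^{\sigma/(2J^2)}$, so the last term may be absorbed on the left. The same is true of the middle term if $Q$ is a large constant multiple of $K^{2D/\sigma}$. Then $N\ll K^{2D}Q\ll K^B$.
\end{proof}

\section{Minor arcs: large values of the majorant}
For $K\ge1$ we put
\[
\mathscr E_l(K)=\{\beta\in\T:\Phi_l(\beta)\ge1/K\},\qquad N_l(K)=\sup_{1\le H\le K}\frac{Y^{lk}\meas\mathscr E_l(H)}{H^{2k+2}}.
\]
We also write $\mathcal L=2+2\log P$. The next lemma passes from one level of the factorisation to a lower one. A large value at the higher level gives rise to many large values at the lower level, and we select two of them. One is carried forward, while the other limits the number of points in a fibre.

\begin{lemma}\label{lem4.1}
Let $1\le l<l'\le L$, $1\le J\le k^{1/3}$ and $K\ge1$. Suppose that
\[
k(l'-l)\le Jl\qquad\text{and}\qquad(K\mathcal L)^{BJ^2}\le Y^l.
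\]
Then $N_{l'}(K)\ll P^\eps K^BN_l(K\mathcal L)$.
\end{lemma}

\begin{proof}
Let $1\le H\le K$ and $\beta\in\mathscr E_{l'}(H)$, and use the notation of \eqref{2.3}. Arrange the numbers $\Phi_l(\beta m^k)$, for $m\in\mathscr M$, in decreasing order. Their sum is at least $M/H$, and $\sum_{i\le M}1/i\le\mathcal L/2$. So for some $i$, the $i$-th of them is at least $2M/(iH\mathcal L)$. Let $Z$ be the power of $2$ with $M/i\le Z<2M/i$. Then $1\le Z\le H\mathcal L$, and at least $M/Z$ elements $m\in\mathscr M$ satisfy
\[
\beta m^k\in\mathscr E_Z,\qquad\text{where }\mathscr E_Z=\mathscr E_l(H\mathcal L/Z).
\]
The number of pairs of natural numbers $m,m'\le M$ with $(m,m')>2Z^2$ is at most $\sum_{g>2Z^2}(M/g)^2\le M^2/(2Z^2)$. Hence at least $M^2/(2Z^2)$ pairs $m,m'\in\mathscr M$ satisfy $(m,m')\le2Z^2$ and $\beta m^k,\beta m'^k\in\mathscr E_Z$. Integrating over $\beta$, we obtain
\begin{equation}\label{4.1}
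\meas\mathscr E_{l'}(H)\le\sum_Z2Z^2\max_{\substack{m,m'\in\mathscr M\\(m,m')\le2Z^2}}\meas\{\beta\in\T:\beta m^k,\beta m'^k\in\mathscr E_Z\},
\end{equation}
where $Z$ runs over $O(\mathcal L)$ powers of $2$ in $[1,H\mathcal L]$.

Consider one such pair, and write $m=gw$ and $m'=gw'$ with $(w,w')=1$. Then $w\gg MZ^{-2}$. Multiplication by $g^k$ preserves measure on $\T$, so the measure on the right of \eqref{4.1} is that of
\[
\{\gamma\in\T:\gamma w^k\in\mathscr E_Z,\ \gamma w'^k\in\mathscr E_Z\}.
\]
Replace $\gamma$ by $\gamma+tw^{-k}$ and average over $t$ modulo $w^k$. The first condition is unchanged. In the second, $tw'^k$ runs over all classes modulo $w^k$. We have $w^k\le M^k\le Y^{lJ}$, and $w$ is coprime to the elements of $\mathscr A_l$. Since $\Phi_l\le u_l$, Lemma \ref{lem3.3} shows that the second condition holds for $O((K\mathcal L)^B)$ classes $t$. The measure in question is thus
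\[
\ll(K\mathcal L)^Bw^{-k}\meas\mathscr E_Z\ll(K\mathcal L)^BZ^{2k}Y^{-l'k}(H\mathcal L/Z)^{2k+2}N_l(K\mathcal L).
\]
When this is inserted into \eqref{4.1}, the powers of $Z$ cancel and the lemma follows.
\end{proof}

The permissible length of a step grows with $l$, and this keeps the number of steps linear in $k$. Put
\[
T=16Bk=38400\,d2^dk.
\]

\begin{lemma}\label{lem4.2}
For $0\le l\le L$ and $K\ge Y^k$, one has $\meas\mathscr E_l(K)\ll K^TY^{-lk}$.
\end{lemma}

\begin{proof}
Let $l_0$ be the least integer with $Y^{l_0}\ge K^{2B}$. Then $l_0\ge k$ and $Y^{l_0k}\le K^{2Bk+1}$, so the claim is trivial if $l\le l_0$. Otherwise, as long as $l_i<l$, put
\[
J_i=\min\{k^{1/3},(l_i/l_0)^{1/2}\},\qquad l_{i+1}=\min\{l,\,l_i+\lfloor J_il_i/k\rfloor\}.
\]
Apart from the last step, we have $l_{i+1}-l_i\ge J_il_i/(2k)$. The number of steps with $4^hl_0\le l_i<4^{h+1}l_0$ is therefore at most $1+6k2^{-h}+6k^{2/3}$. Since $l\le k^3$, the total number of steps is at most $12k+O(k^{2/3}\log k)$, with an absolute implicit constant. This is at most $13k$.

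We have $K\mathcal L^{13k}\le K^2$ and $K^{2BJ_i^2}\le Y^{l_i}$. So Lemma \ref{lem4.1} applies at every step, and gives
\[
N_l(K)\ll P^\eps K^{13Bk}N_{l_0}(K^2)\le P^\eps K^{13Bk}Y^{l_0k}\ll K^{15Bk+2}.
\]
The lemma follows because $15Bk+2k+4\le T$.
\end{proof}

We next deduce a pointwise bound by Vinogradov's device, in which one large value generates many well-spaced ones (compare \cite[Section 10]{V89}).

\begin{lemma}\label{lem4.3}
If $\alpha\notin\grM(P^{1/5})$, then $\Phi_L(\alpha)\le P^{-1/(10T)}$.
\end{lemma}

\begin{proof}
Put $K=P^{1/(10T)}$. Since $k$ is large, we have $K\ge P^{1/k^2}=Y^k$. Suppose that $\Phi_L(\alpha)>1/K$. By Dirichlet's theorem, $\alpha=a/q+\theta$ with $(a,q)=1$, $q\le P^{k/2}$ and $q|\theta|\le P^{-k/2}$. Our hypothesis shows that $q(1+P^k|\theta|)>P^{1/5}$.

Apply \eqref{2.3} with $l'=L$, choosing $l$ so that $P^{1/5}\le M\le P^{1/4}$, and put $V=Y^l=P/M$. At least $M/(2K)$ elements $m\in\mathscr M$ satisfy $\alpha m^k\in\mathscr E_l(2K)$. By the divisor bound, only $O(P^\eps MK^{-2})$ of them have $(m,q)>K^2$. Removing these leaves a set $\mathscr M'$ with at least $M/(4K)$ elements.

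Fix $m\in\mathscr M'$, and consider those $m'\in\mathscr M'$ with
\begin{equation}\label{4.2}
\|\alpha(m^k-m'^k)\|\le V^{-k}.
\end{equation}
Both $V^{-k}$ and $|\theta|M^k$ are less than $1/(4q)$. Hence $q\mid m^k-m'^k$ and $|\theta(m^k-m'^k)|\le V^{-k}$. The second relation confines $m'$ to an interval of length $O(M/(1+P^k|\theta|))$. Put $g=(m,q)$. As $m$ and $m'$ are squarefree, the first relation shows that $(m',q)=g$, and that $m/g$ and $m'/g$ are coprime to $q$. Their $k$-th powers agree modulo $q_1=q/(q,g^k)\ge qK^{-2k}$, so $m'/g$ lies in one of $O(P^\eps)$ classes modulo $q_1$. The number of $m'$ satisfying \eqref{4.2} is therefore
\[
\ll P^\eps\Bigl(1+\frac{MK^{2k}}{q(1+P^k|\theta|)}\Bigr)\ll MK^{2k}P^{\eps-1/5}.
\]

We can thus select $\gg P^{1/5-\eps}K^{-2k-1}$ points of $\mathscr E_l(2K)$ that are more than $V^{-k}$ apart. By \eqref{2.4}, the intervals of radius $V^{-k}/(8\pi K)$ about these points lie in $\mathscr E_l(4K)$, and they are disjoint. Lemma \ref{lem4.2} gives
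\[
P^{1/5-\eps}\ll K^{T+2k+2}\le P^{3/20},
\]
which is false for large $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.2}]
By Lemma \ref{lem4.2}, we have $\meas\mathscr E_L(K)\ll(KY^k)^TP^{-k}$ for all $K\ge1$. A dyadic summation shows that
\[
\int_\T\Phi_L(\alpha)^{T+1}\dd\alpha\ll Y^{kT}P^{-k}\le P^{1-k}.
\]
The integral is unchanged when $\alpha$ is replaced by $a_i\alpha$. If $\alpha\in\grm$, then $a_i\alpha\notin\grM(P^{1/5})$ for every $i$. In Lemma \ref{lem2.2} we treat $T+1$ of the factors by H\"older's inequality and the others by Lemma \ref{lem4.3}. This gives
\[
\int_\grm S^*(\alpha)\dd\alpha\ll P^{s+1-k-(s-T-1)/(10T)}.
\]
Finally, $s\ge22AT\ge T+1+10T(A+1)$.
\end{proof}

\section{Major arcs: the unrestricted variables}
We return to the system \eqref{1.1}, and write $G_0=F$, $d_0=k$ and $\bG=(G_0,\dots,G_R)$. Let $F=F_1+F_2+\cdots$ be the decomposition into blocks. After a linear change of variables within each block, we may suppose that the $k$-th power of the first variable of each block has a non-zero coefficient. Put
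\[
s=10^6(Rd+1)d2^dk,\qquad\kappa=4Rd+7,\qquad\lambda=(R+3)d.
\]
Write $\bx=(\by,\bz)$, where $\by$ consists of the $n_1\le bs$ variables in the first $s$ blocks, and $\bz$ consists of the other $n_2$ variables. We assume that
\begin{equation}\label{5.1}
n_2\ge2n_1+4R\qquad\text{and}\qquad n_2\ge bD(\kappa+1)\lambda^Rk.
\end{equation}
This holds when $n\ge Ck$ with $C=C(b,d,R)$ large enough. When $b=R=1$, it holds for $n\ge10^7d^22^dk$. The variables $\by$ will take care of the minor arcs. On the major arcs we hold them fixed and work with $\bz$ alone.

\begin{lemma}\label{lem5.1}
{\rm(a)} For $2\le e\le d$, the complex points $\bz$ at which the gradients of the forms $G_j(\mathbf0,\bz)$ with $d_j=e$ are linearly dependent form a set of dimension at most $n_1+2R$.

{\rm(b)} The complex points $(\by,\bz)$ at which $\nabla_\bz G_0,\dots,\nabla_\bz G_R$ are linearly dependent form a set of dimension at most $2n_1+2R$.
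\end{lemma}

\begin{proof}
Let $g$ be a non-trivial linear combination of the $G_j$ of degree $e$. Intersect the cone $\nabla_\bz g(\mathbf0,\bz)=\mathbf0$ with the $n_1+R$ homogeneous equations $\nabla_\by g(\mathbf0,\bz)=\mathbf0$ and $G_j(\mathbf0,\bz)=0$ $(1\le j\le R)$. Since the system $G_1,\dots,G_R$ is non-singular, only the origin remains. So the cone has dimension at most $n_1+R$. Letting the coefficients of $g$ vary over projective space, we obtain (a).

For (b), fix $\by$ and a non-trivial linear combination $g$ of $G_0,\dots,G_R$. Let $g^*$ be the sum of the terms in this combination that belong to the highest degree occurring. The points at infinity of the variety $\nabla_\bz g(\by,\bz)=\mathbf0$ satisfy $\nabla_\bz g^*(\mathbf0,\bz)=\mathbf0$. The latter cone has dimension at most $n_1+R$, either by the preceding paragraph or because $F(\mathbf0,\bz)$ is non-singular. The same bound therefore holds for the variety. Now let $\by$ and the coefficients of $g$ vary.
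\end{proof}

We use Birch's form of Weyl's inequality \cite[Lemmata 2.5 and 3.3]{Bir}. Terms of lower degree and the position of the box disappear in the differencing, so it may be stated as follows.

\begin{lemma}\label{lem5.2}
Fix integral forms $g_1,\dots,g_r$ of degree $e\ge2$ in $N$ variables, whose gradients are linearly dependent only on a set of dimension at most $N/2$. Fix $0<\vartheta\le1$, let $U$ be large, and put $H=U^\vartheta$. For each $\bgam\in\R^r$, one of the following holds.

{\rm(i)} Uniformly over boxes with sides at most $U$, and over real polynomials $\psi$ of degree less than $e$, the sum of $e(\gamma_1g_1+\dots+\gamma_rg_r+\psi)$ over the integer points of the box is $O(U^{N+\eps}H^{-N/2^e})$.

{\rm(ii)} There is a natural number $q\ll H^{r(e-1)}$ such that $\|q\gamma_j\|\ll H^{r(e-1)}U^{-e}$ for $1\le j\le r$.
\end{lemma}

Fix a natural number $W$, a vector $\bc\in\Z^{n_2}$, a bounded box $\mathscr B\subset\R^{n_2}$ with non-empty interior, and a number $\Lambda\ge1$. For $\balp=(\alpha_0,\dots,\alpha_R)\in\T^{R+1}$ and integral $\by$ with $|\by|\le\Lambda P$, put
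\[
f(\balp;\by)=\sum_{\substack{\bz\in P\mathscr B\\ \bz\equiv\bc\ (\mathrm{mod}\ W)}}e(\balp\cdot\bG(\by,\bz)).
\]
Here and below, vectors carry the maximum norm, and all estimates are uniform in $\by$. Let $\grN(Q)$ be the set of $\balp$ for which there are $q\le Q$ and $\ba\in\Z^{R+1}$ with
\begin{equation}\label{5.2}
|\alpha_j-a_j/q|\le QP^{-d_j}
\end{equation}
for $0\le j\le R$. This set has measure $O(Q^{2R+3}P^{-\Delta})$.

\begin{lemma}\label{lem5.3}
Fix $0<\delta\le\frac14$, and put $Q=P^\delta$. If $\alpha_0\in\grM$ and $\balp\notin\grN(Q)$, then $f(\balp;\by)\ll P^{n_2}Q^{-\kappa}$.
\end{lemma}

\begin{proof}
Put $Q_0=Q^{\lambda^{-R}}$, and suppose first that $\alpha_0\notin\grM(Q_0)$. Then $\alpha_0=a/q+\theta$, where $(a,q)=1$ and $Q_0<q(1+P^k|\theta|)\le2P^{1/4}$. In each block of $\bz$, fix all variables except the first. At least $n_2/b$ variables remain, and we apply Lemma \ref{lem2.1} to them with $g=\alpha_1G_1+\dots+\alpha_RG_R$. The $D$-th power of each resulting norm is
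\begin{equation}\label{5.3}
\ll P^{-1}+P^{-d-2}\sum_{0<|h_1|,\dots,|h_{d+1}|\ll P}\Bigl|\sum_{z\in I(\bh)}e(\alpha_0\varphi_\bh(z))\Bigr|.
\end{equation}
Here $I(\bh)$ is a progression of difference $W$ consisting of integers $z\ll P$, and $\varphi_\bh$ is an integral polynomial of degree $k-d-1$. Its leading coefficient is a fixed non-zero multiple of $h_1\cdots h_{d+1}$, and $\varphi_\bh'(z)\ll P^{k-1}$ for $z\ll P$. Up to an error $O(P^{1/4})$, the inner sum is a constant multiple of a complete average modulo $q$ times the integral of $e(\theta\varphi_\bh)$. The standard bounds for these two factors \cite[Theorems 7.1 and 7.3]{Vau} show that it is
\[
\ll P^{1/4}+P^{1+\eps}\Bigl(\frac1{q(1+P^k|\theta|)}\prod_{i=1}^{d+1}\frac{(q,h_i)P}{|h_i|}\Bigr)^{1/k}.
\]
Since $\sum_{1\le h\ll P}((q,h)P/h)^{1/k}\ll P^{1+\eps}$, the expression \eqref{5.3} is $O(P^\eps Q_0^{-1/k})$. Hence
\[
f(\balp;\by)\ll P^{n_2+\eps}Q_0^{-n_2/(bDk)},
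\]
which is acceptable by \eqref{5.1}.

We may now suppose that $\alpha_0\in\grM(Q_0)$, and we descend through the remaining degrees as in \cite{BHB}. Let $e$ be one of $d_1,\dots,d_R$. Suppose that \eqref{5.2} holds for all $j$ with $d_j>e$, with $Q$ replaced by some $Q_1=Q_0^{\lambda^i}$, where $i<R$, and with a common denominator $q\le Q_1$. Split the sum $f$ into classes $\bz=\bz_0+qW\bw$. Then split the range of $\bw$ into boxes with sides at most $U=PQ_1^{-2}$. In all, there are $O((P/U)^{n_2})$ pieces.

On each piece, $\sum_{d_j>e}a_jG_j/q$ is constant modulo $1$. The partial derivatives with respect to $\bw$ of $\sum_{d_j>e}(\alpha_j-a_j/q)G_j$, of any order $h\ge1$, are $O(Q_1(q/P)^h)=O(U^{-h})$. So these terms may be removed by partial summation, at the cost of a constant factor and of passing to a sub-box. What remains is a polynomial in $\bw$ of degree at most $e$, whose part of degree $e$ is
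\[
(qW)^e\sum_{d_j=e}\alpha_jG_j(\mathbf0,\bw).
\]
By Lemma \ref{lem5.1}(a) and \eqref{5.1}, we may apply Lemma \ref{lem5.2} with $H=Q_1$. In case (i) we obtain $f(\balp;\by)\ll P^{n_2+\eps}Q_1^{-n_2/2^d}$, which is acceptable by \eqref{5.1}. In case (ii) there is a multiple $q'\ll Q_1^{(R+1)d}$ of $q$ such that $\|q'\alpha_j\|\ll Q_1^{(R+2)d}P^{-e}$ whenever $d_j=e$. Our supposition then holds for all $j$ with $d_j\ge e$, with $Q_1^\lambda$ in place of $Q_1$. There are at most $R$ degrees to consider. If case (ii) occurred for all of them, we would have $\balp\in\grN(Q)$, contrary to hypothesis.
\end{proof}

We define
\begin{align*}
S_\by(q,\ba)&=q^{-n_2}\sum_{\bw\ \mathrm{mod}\ q}e(\ba\cdot\bG(\by,\bc+W\bw)/q),\\
I(\bgam;\bfeta)&=\int_{\mathscr B}e(\bgam\cdot\bG(\bfeta,\bzet))\dd\bzet.
\end{align*}
When $\alpha_j=a_j/q+\gamma_jP^{-d_j}$ and $q\le P$, comparing sums with integrals gives
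\begin{equation}\label{5.4}
f(\balp;\by)=(P/W)^{n_2}S_\by(q,\ba)I(\bgam;\by/P)+O\bigl(q(1+|\bgam|)P^{n_2-1}\bigr).
\end{equation}
We claim that for $(q,\ba)=1$, for all integral $\by$, and for $|\bfeta|\le\Lambda$,
\begin{equation}\label{5.5}
S_\by(q,\ba)\ll q^{-\kappa},\qquad I(\bgam;\bfeta)\ll(1+|\bgam|)^{-\kappa}.
\end{equation}
We may suppose that $q$ and $|\bgam|$ are large. Both bounds follow by comparing \eqref{5.4} with Lemma \ref{lem5.3} at the auxiliary scale $P=Q^{\kappa+8}$. For the first, take $Q=q/2$ and $\balp=\ba/q$, and reduce $\by$ modulo $q$. For the second, take $Q=|\bgam|/2$ and $\alpha_j=\gamma_jP^{-d_j}$, and round $P\bfeta$ towards zero to obtain $\by$. This rounding changes $I$ by $O(Q/P)$. In both cases $\alpha_0\in\grM$ and $\balp\notin\grN(Q)$, as required.

By \eqref{5.5}, the singular series and the singular integral
\[
\mathfrak S(\by)=\sum_{q=1}^\infty\ \sum_{\substack{\ba\ \mathrm{mod}\ q\\(q,\ba)=1}}S_\by(q,\ba),\qquad\mathfrak J(\bfeta)=\int_{\R^{R+1}}I(\bgam;\bfeta)\dd\bgam
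\]
converge absolutely and uniformly.

\begin{lemma}\label{lem5.4}
Uniformly for $|\by|\le\Lambda P$, one has
\[
\int_{\grM\times\T^R}f(\balp;\by)\dd\balp=\bigl(W^{-n_2}\mathfrak S(\by)\mathfrak J(\by/P)+o(1)\bigr)P^{n_2-\Delta}.
\]
\end{lemma}

\begin{proof}
Fix a power $\delta$ of $\frac12$ with $\delta\le1/(4R+10)$. The set $\grM$ has measure $O(P^{1/2-k})$. By Lemma \ref{lem5.3}, the part of the integral outside $\grN(P^{1/4})$ is therefore
\[
\ll P^{n_2+1/2-k-\kappa/4}=o(P^{n_2-\Delta}).
\]
For each of $Q=P^{1/8},P^{1/16},\dots,P^\delta$, the part lying in $\grN(Q^2)\setminus\grN(Q)$ is $O(Q^{4R+6-\kappa}P^{n_2-\Delta})$, which is also negligible. This leaves $\grN(P^\delta)$. It is contained in $\grM\times\T^R$, and it is a disjoint union of boxes about the reduced fractions $\ba/q$ with $q\le P^\delta$. Integrate \eqref{5.4} over these boxes. The error is $O(P^{n_2-\Delta-1+(2R+5)\delta})$, and the sum and the integral may be completed by \eqref{5.5}.
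\end{proof}

\section{Local densities and the Hasse principle}
It remains to choose the smooth variables so that the main term in Lemma \ref{lem5.4} is bounded away from zero. We have the usual factorisation $\mathfrak S(\by)=\prod_p\chi_p(\by)$, where $\chi_p(\by)$ is the part of the series in which $q$ is a power of $p$. Thus
\[
\chi_p(\by)=\lim_{h\to\infty}p^{h(R+1-n_2)}\#\{\bw\ \mathrm{mod}\ p^h:\bG(\by,\bc+W\bw)\equiv\mathbf0\ (\mathrm{mod}\ p^h)\}.
\]
By uniform convergence, $\chi_p$ extends to a continuous function on $\Z_p^{n_1}$. By Hensel's lemma, $\chi_p(\by)>0$ if $\bG(\by,\cdot)$ has a non-singular zero in $\bc+W\Z_p^{n_2}$. When $p\nmid W$, the factor $\chi_p$ does not depend on $W$ or $\bc$. So the case $W=1$ of \eqref{5.5} supplies a number $p_0$, depending only on the forms, such that
\begin{equation}\label{6.1}
|\chi_p(\by)-1|\le p^{-2}\qquad(p>p_0,\ p\nmid W)
\end{equation}
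for all $\by$.

Likewise, $\mathfrak J$ is continuous. By Fourier inversion, $\mathfrak J(\bfeta)$ is the value at the origin of the continuous density of the image of Lebesgue measure on $\mathscr B$ under $\bG(\bfeta,\cdot)$. It is therefore positive if this map has a non-singular zero in the interior of $\mathscr B$.

\begin{proof}[Proof of Theorem \ref{thm1.1}]
We first dispose of the case where $k$ is bounded in terms of $d$. Browning and Heath-Brown \cite[Theorem 1.2]{BHB} establish the expected asymptotic formula for the zeros of a system of forms in a dilated box and a fixed residue class. Its leading constant is positive when there are non-singular local solutions subject to these constraints. Their hypothesis holds if, for each degree, the gradients of the forms of that degree are dependent only on a set whose codimension is large in terms of $k$ and $R$. In our situation these codimensions are at least $n-2R$, by the non-singularity of $F$ and the proof of Lemma \ref{lem5.1}(a) with $n_1=0$. This settles bounded $k$, if $C$ is large enough.

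Now let $k$ be large, and adopt the setting of Section 5. We may suppose that $X^*(\Q_v)$ is non-empty for every $v$. Let $\mathscr S$ be a finite set of places containing $\infty$ and all primes up to $p_0$. For $v\in\mathscr S$, let $U_v$ be a non-empty open subset of $X^*(\Q_v)$. We must find a rational point that lies in every $U_v$.

The cone over $U_v$ is a $\Q_v$-manifold of dimension $n-R-1$, which exceeds $2n_1+2R$ by \eqref{5.1}. By Lemma \ref{lem5.1}(b), it contains a point $(\bfeta_v,\bzet_v)$ such that $\bzet_v$ is a non-singular zero of $\bG(\bfeta_v,\cdot)$. For finite $v=p$ we scale this point to lie in $\Z_p^n$. Choose $W$, composed of the primes in $\mathscr S$, so that for each such prime, all zeros of $\bG$ in $(\bfeta_p,\bzet_p)+W\Z_p^n$ represent points of $U_p$. Choose $\bc\in\Z^{n_2}$ with $\bc\in\bzet_p+W\Z_p^{n_2}$ for these primes. Then $\chi_p(\bfeta_p)>0$. By continuity and \eqref{6.1}, there is a multiple $W'$ of $W$, and a residue class $\mathscr R\subset\Z^{n_1}$ modulo $W'$, such that
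\[
\mathfrak S(\by)\gg1\quad\text{and}\quad\by\in\bfeta_p+W\Z_p^{n_1}\qquad(\by\in\mathscr R,\ p\in\mathscr S).
\]

Next choose a small box $\mathscr B$ centred at $\bzet_\infty$, and a small open ball $\mathscr U$ centred at $\bfeta_\infty$. We may arrange that all zeros of $\bG$ in $\mathscr U\times\mathscr B$ represent points of $U_\infty$, and that $\mathfrak J\gg1$ on $\mathscr U$. By homogeneity, both properties survive a common dilation of $\mathscr U$ and $\mathscr B$. After a sufficiently large dilation, $\mathscr U\cap\mathscr R$ contains a point $(\bc_1,\dots,\bc_s)$, written in blocks, with
\[
a_i=F_i(\bc_i)\ne0\qquad(1\le i\le s).
\]
We take $\Lambda$ so large that $\mathscr U\subset[-\Lambda,\Lambda]^{n_1}$.

Let $\tau>0$ be small and fixed. By the prime number theorem for progressions, we may choose each $\mathscr P_l$ to consist of $\gg Y/\log Y$ primes $p\equiv1\pmod{W'}$ in the interval $((1-\tau)Y,Y]$. Then $\#\mathscr A\gg P(\log P)^{-L}$. For $\bv\in\mathscr A^s$, the vector $\by(\bv)=(v_1\bc_1,\dots,v_s\bc_s)$ lies in $\mathscr R\cap P\mathscr U$. By orthogonality,
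\[
\nu(P)=\int_{\T^{R+1}}\sum_{\bv\in\mathscr A^s}f(\balp;\by(\bv))\dd\balp
\]
counts solutions $(\by(\bv),\bz)$ of \eqref{1.1}, each of which represents a point in every $U_v$.

By Lemma \ref{lem5.4}, the contribution to $\nu(P)$ from $\alpha_0\in\grM$ is
\[
\gg P^{s+n_2-\Delta}(\log P)^{-Ls}.
\]
For the contribution from $\alpha_0\in\grm$, fix $\bz$ and $\alpha_1,\dots,\alpha_R$. We have
\[
F(\by(\bv),\bz)=a_1v_1^k+\dots+a_sv_s^k+F(\mathbf0,\bz),
\]
and $\sum_{j\ge1}\alpha_jG_j(\by(\bv),\bz)$ is a polynomial in $\bv$ of degree at most $d$. So the sum over $\bv$ is at most $S^*(\alpha_0)$ in modulus. By Theorem \ref{thm1.2} with $A=Rd+1$, this contribution is $O(P^{s+n_2-\Delta-1})$. Consequently
\[
\nu(P)\gg P^{s+n_2-\Delta}(\log P)^{-Ls},
\]
and the required rational point exists. When $F$ is diagonal, we take the blocks to be single variables, so that $s+n_2=n$. The solutions counted are distinct and of size $O(P)$, and the last assertion of the theorem follows.
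\end{proof}

\end{document}
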